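\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Di}{\Diamond}
\newcommand{\uy}{\underline{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\pre}{\mathrel{\triangleleft}}

\title[Free Modal Algebra Endomorphisms]{Free Modal Algebra Endomorphisms:\\
Periodicity and Local Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Ruitenburg's Theorem, iterating an intuitionistic formula in one of its
variables produces an ultimately periodic sequence, although intuitionistic
logic is not locally tabular. Ghilardi and Santocanale raised the question of
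which modal logics behave in this way. We prove that a normal modal logic with
finitely many unary modalities does so if and only if it is locally tabular.
Neither transitivity nor Kripke completeness is assumed. This is a Burnside
theorem: a variety of modal algebras is locally finite as soon as its unary
polynomials have finite orbits. Local tabularity is also equivalent to the
boundedness of inflationary inductions. For Heyting algebras the Burnside
theorem fails in a strong form: we construct a variety that is not locally
finite, and in which every endomorphism of every finitely generated free algebra
is ultimately periodic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L$ be a modal or an intermediate logic, and let $\cF_L(x_1,\dots,x_n)$ be
its Lindenbaum algebra in $n$ variables. Up to provable equivalence, a
substitution in these variables is an endomorphism
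$$\sigma:\cF_L(x_1,\dots,x_n)\longrightarrow\cF_L(x_1,\dots,x_n).$$
It is \emph{ultimately periodic} if $\sigma^{N+k}=\sigma^N$ for some $N\geq0$
and $k\geq1$. There is one obvious reason for this to happen: $L$ may be
\emph{locally tabular}, which means that all the algebras
$\cF_L(x_1,\dots,x_n)$ are finite. This paper asks whether there is any other
reason. The question has the shape of Burnside's problem for groups: does
periodicity force local finiteness?

The substitutions that move a single variable deserve special attention. Given a
formula $A(x,\uy)$, put
$$A^0:=x,\qquad A^{i+1}:=A(A^i/x,\uy).$$
The variables $\uy$ are the \emph{parameters}. We say that $L$ has the
\emph{Ruitenburg property} if
\begin{itemize}
\item[(R)] for every $A(x,\uy)$ there are $N\geq0$ and $k\geq1$ such that
$\vdash_L A^{N+k}\leftrightarrow A^N$.
\end{itemize}
Ruitenburg \cite{Rui} proved that intuitionistic logic, which is not locally
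tabular, satisfies (R) with $k=2$. Ghilardi and Santocanale \cite{GS} gave a
semantic proof, and showed that periodicity is lost when two variables move. They
closed their paper by proposing the study of periodicity in modal logic. In view
of the many theorems on definable fixpoints, they expected it to occur outside
the locally tabular systems too. Litak \cite{Lit}, who calls (R) the property of
having parametrically locally periodic sequences, observed that this does not
happen among the extensions of $\mathbf{K4}$. He also noted that non-transitive
examples seem hard to find. Our main result, Theorem~\ref{thm:main}, settles the
question for all normal logics with finitely many unary modalities:
\begin{center}
\emph{a normal modal logic satisfies {\rm(R)} if and only if it is locally
tabular.}
\end{center}

The proof also applies to a second condition. Call $\sigma$ \emph{inflationary}
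if $\vdash_L x_i\to\sigma(x_i)$ for all $i$. The iterates of $\sigma$ are then
the stages of a simultaneous inflationary induction, as in \cite{DGK}. We show
that local tabularity is equivalent to
\begin{itemize}
\item[(I)] every inflationary substitution that moves at most two variables
satisfies $\sigma^{N+1}=\sigma^N$ for some $N$.
\end{itemize}
This is a modal counterpart of a theorem of Kolaitis and Vardi \cite{KV}: on a
class of finite structures, all positive first-order inductions are bounded
exactly when, for each $k$, only finitely many $k$-variable types are realized.
Their argument uses an induction that compares two tuples, and no such induction
is available in a modal language.

For intermediate logics, (R) always holds. One could still hope that the
periodicity of \emph{all} substitutions implies local tabularity.
Theorem~\ref{thm:heyting} shows that it does not.

\emph{Local tabularity} is well understood above $\mathbf{K4}$, where the
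Segerberg--Maksimova theorem identifies it with finite height
\cite[Theorem~12.21]{CZ}. Litak's argument rests on that theorem. Without
transitivity, finite height is necessary but no longer sufficient. There is a
general criterion in terms of partitions of frames, due to Shapirovsky and
Shehtman \cite{SS}; see \cite{Sha} for a recent survey. When a logic is not
locally tabular, this criterion gives arbitrarily long refinements of
partitions. Each step of such a refinement may use all the sets defined before,
whereas the iteration of a formula remembers only one set. This difference is
the difficulty that we have to overcome.

\emph{Unavoidable configurations} are our means of doing so. The ones we meet are
directed relatives of the half-graphs and paths that obstruct bounded
shrub-depth in undirected graphs \cite{OPS,Mah}. In particular, the use of
parallel copies of a path in Section~\ref{sec:pairs} is close to M\"ahlmann's
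treatment of flipped paths \cite{Mah}. The use of finitely satisfiable types to
cut a structure into independent pieces is familiar from the theory of monadic
dependence \cite{BL}. No result of these papers is needed here. We use only
Ramsey's theorem, the duality for modal algebras, and basic model theory.

We proceed as follows. Section~\ref{sec:examples} displays the two mechanisms by
which a formula avoids periodicity. In Section~\ref{sec:duality} we use duality
to turn (R) and (I) into a property of frames, called tameness.
Sections~\ref{sec:arrays} and~\ref{sec:pairs} describe configurations that a tame
frame cannot contain. In Section~\ref{sec:splitting} we split an infinite tame
frame, and in Section~\ref{sec:main} we iterate the splitting to prove the main
theorem. Section~\ref{sec:heyting} contains the counterexample for Heyting
algebras and can be read on its own. The last Section lists some open problems.

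\section{Two Basic Examples}\label{sec:examples}

Consider first the frame on $\N$ in which $z$ sees $g$ iff $g<z$. The operator
$\Di$ sends $[n,\infty)$ to $[n+1,\infty)$. Thus the formula $\Di x$ is not
ultimately periodic, because it moves a \emph{cut} along an order.

Consider next the frame on $\N$ in which $z$ sees $g$ iff $z\neq g+1$. Any point
reaches any other in two steps, so height plays no role. We have
$\neg\Di\{n\}=\{n+1\}$. Thus $\neg\Di x$ is not ultimately periodic, because it
moves a \emph{token} along a path. This mechanism is delicate: $\Di X$ is the
whole frame as soon as $X$ has two elements, so the token has to be isolated
again after every step.

All the formulae built below combine cuts and tokens.

\begin{remark}
The second example shows that positive inductions cannot replace inflationary
ones in (I). Let $A$ be built from $x$, parameters and negated parameters by
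$\wedge,\vee,\Di,\Box$, and let it have $k$ subformulae starting with a modality.
Along the increasing sequence $X_n=A^n(\emptyset)$, each of them changes its
value at most twice. If none changes between $X_n$ and $X_{n+1}$, then
$X_{n+2}=X_{n+1}$. So the least fixpoint is reached in $2k+1$ steps. The logic of
this frame therefore has definable least fixpoints, reached after boundedly many
steps, and yet it fails (R).
\end{remark}

\section{Duality and Tame Frames}\label{sec:duality}

Fix a finite set $\Omega$ of unary diamonds. A \emph{frame} is a set $W$ with a
binary relation $R_\Di$ for each $\Di\in\Omega$. We write
$$R(z,g):=\{\Di\in\Omega\mid z\,R_\Di\,g\}.$$
A \emph{subframe} is an arbitrary subset with the induced relations. Two points
$z,z'$ \emph{agree} on a set $Y$ if $R(z,g)=R(z',g)$ for all $g\in Y$.

A \emph{run} of $A(x,\uy)$ of length $n$ in a frame consists of a valuation of
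$\uy$ and of pairwise distinct subsets $X_0,\dots,X_n$ such that
\begin{itemize}
\item $X_{t+1}=A(X_t)$ for all $t<n$, and
\item for every point $w$, the set $\{t\mid w\in X_t\}$ is an interval, possibly
empty.
\end{itemize}
The second clause is needed only for (I). A frame $W$ is \emph{tame} if, for
every formula $A$, the runs of $A$ in the finite subframes of $W$ have bounded
length. Tameness depends only on the isomorphism types of the finite subframes.
It is therefore inherited by subframes and by elementary extensions.

A \emph{coloured frame} is a frame with a partition into finitely many colours.
We view it as a first-order structure, with the relations $R_\Di$ and one
predicate for each colour. It is \emph{reduced} if every colour-preserving
bisimulation on it that is first-order definable with parameters is contained in
the identity. This is expressed by a set of first-order sentences, so it is
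inherited by elementary extensions.

Recall that the \emph{dual frame} of a modal algebra is its frame of
ultrafilters, and that the algebra is isomorphic to the algebra of clopen subsets
of this frame \cite{CZ}.

\begin{proposition}\label{prop:tame}
Let $L$ be a normal modal logic that satisfies {\rm(R)} or {\rm(I)}. Then the
dual frame $W$ of any $L$-algebra is tame.
\end{proposition}

\begin{proof}
Under either hypothesis, if $\vdash_L B(x,\uy)\to x$, then the decreasing
sequence $B^0,B^1,\dots$ is eventually constant. For (I), apply the hypothesis to
$x\mapsto\neg B(\neg x,\uy)$.

Let $Y=\{w_1,\dots,w_m\}$ be a finite subframe of $W$. Choose pairwise disjoint
clopen sets $U_i\ni w_i$ such that $U_i\cap\Di U_j=\emptyset$ whenever
$\Di\notin R(w_i,w_j)$. Put
$$B:=x\wedge\bigwedge_{i,j}\ \bigwedge_{\Di\in R(w_i,w_j)}
\bigl(u_i\to\Di(x\wedge u_j)\bigr).$$
Interpret $u_i$ as $U_i$ and iterate $B$ from $U_1\cup\dots\cup U_m$. Every stage
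contains $Y$, and after finitely many steps we reach a clopen fixpoint $Z$. The
map $Z\to Y$ that sends $Z\cap U_i$ to $w_i$ is then a surjective p-morphism from
the subframe $Z$, and its fibres are clopen.

Given $A(x,\uy)$, take a new parameter $z$. Let $\tilde A$ be obtained from
$z\wedge A$ by relativizing every diamond, that is, by reading $\Di C$ as
$\Di(z\wedge C)$. The inverse image of a run of $A$ in $Y$ is a run
$X_0,\dots,X_n$ of $\tilde A$ in $W$, in which all the sets and parameters are
clopen. The formula $\tilde A$ does not depend on $Y$.

If (R) holds and $\vdash_L\tilde A^{N+k}\leftrightarrow\tilde A^N$, then
$n<N+k$. If (I) holds, consider the inflationary substitution
$$p\mapsto p\vee\tilde A(p\wedge\neg q),\qquad
q\mapsto q\vee\bigl(p\wedge\neg\tilde A(p\wedge\neg q)\bigr).$$
Start from $p=X_0$ and $q=\emptyset$. By the interval clause, after $t\leq n$
steps we have $p=X_0\cup\dots\cup X_t$ and $q=p\setminus X_t$. These $n+1$
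valuations are distinct. Hence $n\leq N$, where $N$ is given by (I).
\end{proof}

If the algebra is finitely generated, colour each ultrafilter by the generators
that it contains. Bisimilar points satisfy the same formulae, so they are equal.
We obtain:

\begin{corollary}\label{cor:start}
If a normal modal logic satisfies {\rm(R)} or {\rm(I)} and is not locally
tabular, then there is an infinite, reduced, tame coloured frame.
\end{corollary}

The next four Sections show that no such frame exists.

\section{Arrays}\label{sec:arrays}

An \emph{array} in a frame consists of a finite set of \emph{sorts} and of a
point $a(i,j)$ for each sort $a$ and all $i<j$ in $\N$. We require that, for all
sorts $a,b$, both the value $R(a(i,j),b(k,l))$ and the truth of $a(i,j)=b(k,l)$
depend only on the order type of $(i,j,k,l)$. The points need not be distinct.

By Ramsey's theorem, any family of points $a(i,j)$ with finitely many sorts
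becomes an array on a suitable infinite set of indices. Suppose instead that we
only have arbitrarily long finite families, with the same sorts. Then Ramsey's
theorem and compactness give an array in an elementary extension, each finite
part of which is a copy of a subfamily of one of the given families.

For sorts $a,b$ put
\begin{align*}
\alpha(a,b)&:=R(a(2,3),b(0,1)),\\
\gamma(a,b)&:=R(a(0,1),b(0,1)),\\
\beta(a,b)&:=R(a(0,1),b(2,3)).
\end{align*}
There is an \emph{arrow} from $a$ to $b$ if these three values are not all equal.
The arrow is \emph{skew} if $\alpha(a,b)\neq\beta(a,b)$. There is a \emph{link}
from $a$ to $b$ if $a(0,1)=b(1,2)$.

\begin{lemma}\label{lem:array}
In an array in a tame frame, consider a closed walk made of arrows and links,
with at least one arrow. Then the walk contains no skew arrow and no link.
\end{lemma}

\begin{proof}
Let the walk be $a_0,a_1,\dots,a_s=a_0$. Let $o_t$ be the number of links among
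its first $t$ steps, and let $w:=o_s$. Put
$$v_t(i):=a_t(i+o_t,\,i+o_t+1).$$
Then $v_s(i)=v_0(i+w)$. If the step from $a_t$ to $a_{t+1}$ is a link, then
$v_t=v_{t+1}$. If it is an arrow, with values $\alpha,\gamma,\beta$, then
$R(v_t(i),v_{t+1}(j))$ equals $\alpha$ for $j\leq i-2$, equals $\gamma$ for
$j=i$, and equals $\beta$ for $j\geq i+2$. In each of the two cases to be
excluded, we find a formula with arbitrarily long runs.

\smallskip
\emph{Case 1: there is a link but no skew arrow.} So $w\geq1$. Call a sort
constant if all its points coincide. No arrow ends in a constant sort, and a link
that ends in a constant sort starts in one. Since the walk contains an arrow,
$a_0$ is not constant. It follows that $v_0(i)\neq v_0(j)$ whenever
$|i-j|\geq2$.

Work in the finite subframe of all $v_t(i)$ with $i\leq N$. Take as parameters
the sets $P_{t,r}:=\{v_t(i)\mid i\leq N,\ i\equiv r \bmod 2\}$. If the step from
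$a_t$ to $a_{t+1}$ is an arrow, choose a diamond on which $\gamma$ differs from
$\alpha=\beta$. Then $\{v_t(i)\}$ is one of the sets
\begin{equation}\label{eq:token}
P_{t,i}\cap\Di\{v_{t+1}(i)\},\qquad P_{t,i}\setminus\Di\{v_{t+1}(i)\},
\end{equation}
and which one it is does not depend on $i$. Hence a formula depending only on the
parity of $i$ sends $\{v_0(i+w)\}$ to $\{v_0(i)\}$. Composing two such formulae,
we get one formula that sends $\{v_0(i+2w)\}$ to $\{v_0(i)\}$ for all even
$i\leq N-2w$. It does not depend on $N$, so it has arbitrarily long runs.

\smallskip
\emph{Case 2: there is a skew arrow.} Rotate the walk so that its last step is a
skew arrow. For $t<s$ put $u_t(k):=v_t((w+2)k)$. We work in the finite subframe
of all $u_t(k)$ with $k\leq N$, and we use two facts.
\begin{enumerate}[(a)]
\item For $t<s-1$, either $u_t=u_{t+1}$, or $R(u_t(k),u_{t+1}(l))$ is a
non-constant function of the order type of $(k,l)$.
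\item For some diamond $\Di_0$, the point $u_{s-1}(k)$ sees $u_0(l)$ when $l<k$,
and does not see it when $l>k$.
\end{enumerate}
Skewness gives (b) either as stated or with the inequalities exchanged. In the
latter case we reverse the order of $\{0,\dots,N\}$, which preserves (a).

Let $K:=s+1$ and $m_j:=u_0(jK)$. These points are pairwise distinct by (b). Take
as parameters the sets
$P_{t,r}:=\{u_t(k)\mid k\leq N,\ k\equiv r\bmod 4K\}$, and put
$$X_n:=\{m_{2n-1}\}\cup\{m_{2j}\mid j\geq n,\ 2jK\leq N\}.$$
Let $n\geq1$, $c:=(2n-1)K$ and $e:=(2n+2)K$, and suppose that $e\leq N$. We
compute $X_{n+1}$ from $X_n$. By (b), the set
$$\Di_0X_n\setminus\Di_0(X_n\cap P_{0,e})$$
contains $u_{s-1}(k)$ for $c<k<e$, and does not contain it for $k<c$ or $k>e$.
Since $e-c<4K$, intersecting with $P_{s-1,k}$ gives the singleton
$\{u_{s-1}(k)\}$ for each $k$ with $c<k<e$.

Suppose now that $t<s-1$ and that we have the singletons $\{u_{t+1}(l)\}$ for
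$l=k-1,k,k+1$. We claim that we can compute $\{u_t(k)\}$. For a link there is
nothing to do, and for an arrow that is not skew we argue as in
\eqref{eq:token}. For a skew arrow and a suitable diamond, the symmetric
difference of $\Di\{u_{t+1}(k-1)\}$ and $\Di\{u_{t+1}(k+1)\}$ contains $u_t(k)$,
and contains no $u_t(k')$ with $|k'-k|\geq2$. We intersect it with $P_{t,k}$.

In this way we obtain $\{u_0(k)\}$ for $c+s\leq k\leq e-s$. In particular we
obtain $\{m_{2n}\}$ and $\{m_{2n+1}\}$, and therefore
$$X_{n+1}=\bigl(X_n\setminus(P_{0,c}\cup\{m_{2n}\})\bigr)\cup\{m_{2n+1}\}.$$
The formula that describes this computation depends only on the parity of $n$.
The composite of the two formulae has the runs $X_1,X_3,X_5,\dots$, whose length
grows with $N$.
\end{proof}

\section{Pair Systems}\label{sec:pairs}

In \eqref{eq:token} we had to know whether to take a complement. Along a path
with no periodic pattern, this information is not available. We do without it by
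moving two tokens together and comparing the points that see them.

A point $z$ \emph{separates} a two-element set $\{g,g'\}$ if
$R(z,g)\neq R(z,g')$. A \emph{pair system} is a finite family of pairwise
disjoint two-element sets such that, for distinct members $\pi,\pi'$, either both
points of $\pi$ separate $\pi'$ or neither does. In the first case we write
$\pi\to\pi'$. This makes the system a digraph without loops. Every subfamily of a
pair system is a pair system.

A \emph{geodesic} in a digraph is a directed path of minimal length from its
first vertex to its last. The \emph{height} of a digraph is the largest number of
strongly connected components met by a directed path.

\begin{proposition}\label{prop:pairs}
For every tame frame $W$ there is a number $d$ such that every pair system in $W$
has height at most $d$ and has no geodesic longer than $d$.
\end{proposition}

We fix a tame frame $W$ and prove two lemmas first.

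\begin{lemma}\label{lem:height}
For every $e$, the pair systems in $W$ with no geodesic longer than $e$ have
bounded height.
\end{lemma}

\begin{proof}
Otherwise, for every $n$, some such system has members $\pi_0,\dots,\pi_n$ with
the following property: for $i<j$, there is a path $Q(i,j)$ of length at most $e$
from $\pi_i$ to $\pi_j$, and there is no path back. By Ramsey's theorem we may
assume that all these paths have the same length $m\geq1$. Order each pair. For
$t\leq m$ and $\varepsilon\in\{0,1\}$, let $(t,\varepsilon)(i,j)$ be point number
$\varepsilon$ of pair number $t$ of $Q(i,j)$. Extract an array from these
families. It lies in an elementary extension of $W$, hence in a tame frame.

A pair of $Q(2,3)$ is different from every pair of $Q(0,1)$ and has no arrow to
it, because there is no path from $\pi_2$ to $\pi_1$. So, for $t<m$, the value
$\alpha((t,\varepsilon),(t+1,\eta))$ does not depend on $\eta$. The value
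$\gamma((t,\varepsilon),(t+1,\eta))$ does depend on $\eta$. Hence there is an
arrow from $(t,\varepsilon)$ to some $(t+1,\eta)$. There is also a link from
$(m,\varepsilon)$ to $(0,\varepsilon)$. Following these arrows and links, we find
a closed walk that contradicts Lemma~\ref{lem:array}.
\end{proof}

In a geodesic $\pi_0\to\pi_1\to\dots\to\pi_n$, a \emph{back arrow} is an arrow
$\pi_j\to\pi_i$ with $i\leq j-2$.

\begin{lemma}\label{lem:walk}
For every $\ell$, there is a bound on the length of those geodesics of pair
systems in $W$ in which, among any $\ell$ consecutive pairs, some pair is not the
source of a back arrow.
\end{lemma}

\begin{proof}
Let $\pi_0\to\dots\to\pi_n$ be such a geodesic. Choose greedily a set $S$ of
indices that are not sources of back arrows, so that successive elements of $S$
differ by at least $2$ and at most $\ell+1$. The size of $S$ tends to infinity
with $n$.

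Work in the subframe $\pi_0\cup\dots\cup\pi_n$. We use two parameters: a set $U$
that contains exactly one point of each pair, and $Y:=\bigcup_{j\in S}\pi_j$. Put
$$D(X):=\bigcup_{\Di\in\Omega}
\bigl(\Di(X\cap U)\mathbin{\triangle}\Di(X\setminus U)\bigr),$$
where $\triangle$ is symmetric difference. Then $D(\emptyset)=\emptyset$, and
$D(\pi_i)$ is the set of points that separate $\pi_i$. For $j\in S$ put
$$X_j:=\pi_j\cup\bigcup\{\pi_i\mid i>j,\ i\notin S\}.$$
Let $j'<j$ be successive elements of $S$. Starting from $V_0:=X_j$ and
$T_0:=X_j\cap Y=\pi_j$, compute
$$V_{k+1}:=V_k\cup D(T_k),\qquad T_{k+1}:=V_{k+1}\setminus(V_k\cup Y).$$

Let $j'<i\leq j$. The set $D(\pi_i)$ contains $\pi_{i-1}$. It meets no $\pi_m$
with $m<i-1$, because the path is a geodesic. It meets no $\pi_m$ with $m\in S$
and $m>j$, because then $m\geq i+2$ and $\pi_m$ is not the source of a back
arrow. By induction, for $k<j-j'$ we get $T_k=\pi_{j-k}$ and
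$V_{k+1}=V_k\cup\pi_{j-k-1}$. From $k=j-j'$ on, $T_k$ is empty and $V_k$ is
constant. Hence
$$X_{j'}=V_{\ell+1}\setminus T_0.$$
So the sets $X_j$, for decreasing $j\in S$, form a run of a formula that depends
only on $\ell$. Tameness bounds the size of $S$, and therefore $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
A geodesic of an acyclic pair system has no back arrows. By
Lemmas~\ref{lem:walk} and~\ref{lem:height}, there is $h_0$ such that every path
in an acyclic pair system has at most $h_0$ vertices.

Now take a geodesic of an arbitrary pair system, and a path made of its back
arrows. No two pairs of this path are consecutive on the geodesic, so all arrows
between them decrease the index. These pairs thus form an acyclic system, and
there are at most $h_0$ of them.

We show by induction on $h\geq1$ that there is a bound $n(h)$ on the length of
the geodesics in which all paths of back arrows have at most $h$ vertices. For
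$h=1$ this is Lemma~\ref{lem:walk}. Let $h>1$, and consider a segment of such a
geodesic in which every pair is the source of a back arrow. A path of back arrows
inside the segment can be prolonged in the whole geodesic, so it has at most
$h-1$ vertices. The segment therefore has length at most $n(h-1)$, and
Lemma~\ref{lem:walk} applies with $\ell=n(h-1)+2$.

Thus $n(h_0)$ bounds the length of all geodesics. Lemma~\ref{lem:height} then
bounds the height.
\end{proof}

A number $d$ that works for $W$ also works for every subframe of an elementary
extension of $W$.

\section{Splitting a Reduced Frame}\label{sec:splitting}

The next Proposition finds two disjoint copies of a new infinite reduced frame
inside an extension of a given one.

\begin{proposition}\label{prop:split}
Let $M$ be a first-order structure, and let $W\subseteq M$ be an infinite,
reduced, tame coloured frame that is definable in $M$. Let $d$ be as in
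Proposition~\ref{prop:pairs}. Then there is an elementary extension $M^*$ of $M$,
with corresponding coloured frame $W^*$, and there are disjoint sets
$E,E'\subseteq W^*\setminus M$ and a function $h:E\cup E'\to\{0,\dots,d\}$, with
the following properties.
\begin{enumerate}[\rm(i)]
\item The subframe $E$ is infinite. It is reduced for a finite colouring that
refines the colouring of $W^*$, and in which points of the same colour agree on
$W^*\setminus E$.
\item The function $h$ has exactly two zeros. If $h(g)>0$, there are
$z,z'\in E\cup E'$ with $h(z),h(z')<h(g)$ and $R(z,g)\neq R(z',g)$, such that $z$
and $z'$ have the same colour in $W^*$ and agree on $W^*\setminus(E\cup E')$.
\end{enumerate}
\end{proposition}

The proof takes the rest of this Section. Expand $M$ by a predicate for each of
its subsets. Let $M^*$ be a sufficiently saturated and strongly homogeneous
elementary extension of this expansion. We write $\bar b\equiv\bar c$ when two
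tuples have the same type over $M$, and then call $\bar c$ a \emph{copy} of
$\bar b$.

For a finite set $B$, write $\bar b\pre B$ if $\tp(\bar b/M\cup B)$ is finitely
satisfiable in $M$. We recall three standard facts about such types, which are
known as coheirs.
\begin{enumerate}[(C1)]
\item If $\bar b\pre B$, then for every $\bar c$ there is $\bar c'$ with
$\bar b\bar c'\equiv\bar b\bar c$ and $\bar b\bar c'\pre B$. Here $\bar b$ may be
empty.
\item If $\bar b\pre B$ and $\bar c\pre B\cup\bar b$, then $\bar b\bar c\pre B$.
\item If $b\equiv c$, $b\pre B$ and $c\pre B$, then $b$ and $c$ have the same
type over $M\cup B$.
\end{enumerate}
For (C1), the union of $\tp(\bar b/M\cup B)$ and $\tp(\bar b\bar c/M)$ is
finitely satisfiable in $M$, so it extends to a complete type with this property.
For (C2), replace first $\bar c$ and then $\bar b$ by tuples from $M$. For (C3),
a formula over $M\cup B$ coincides on $M$ with one of the added predicates, so it
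coincides with that predicate at $b$ and at $c$.

For $z\in W^*$, define its \emph{row} $r_z$ and its \emph{column} $c_z$ by
$$r_z(m):=R(z,m),\qquad c_z(m):=R(m,z)\qquad(m\in W).$$
These functions have finite range and their fibres are named in the language, so
they extend canonically to $W^*$. The values $r_z(g)$ and $c_g(z)$ depend only on
$\tp(z/M)$ and $\tp(g/M)$. For $z,g\in W^*\setminus M$, finite satisfiability
gives
\begin{equation}\label{eq:generic}
g\pre z\ \Longrightarrow\ R(z,g)=r_z(g),\qquad
z\pre g\ \Longrightarrow\ R(z,g)=c_g(z),
\end{equation}
and in both cases $z\neq g$.

We make $W^*\setminus M$ into a digraph. Put $z\to g$ if the values $r_z(g)$,
$R(z,g)$ and $c_g(z)$ are not all equal, and call this arrow \emph{skew} if
$r_z(g)\neq c_g(z)$. Automorphisms of $M^*$ over $M$ preserve the digraph.

\begin{lemma}\label{lem:component}
The digraph has a strongly connected component $E$ such that no arrow leaves $E$
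and no arrow starting in $E$ is skew. No geodesic of a digraph induced on a
finite subset of $E$ is longer than $d$.
\end{lemma}

\begin{proof}
First, no closed walk contains a skew arrow. Indeed, let $\bar y$ list the points
of a closed walk. By (C1) there are copies $\bar y^0,\dots,\bar y^n$ of $\bar y$
with $\bar y^i\pre\bar y^{i+1}\cup\dots\cup\bar y^n$. For $z,g$ in $\bar y$, the
value $R(z^i,g^j)$ is $r_z(g)$, $R(z,g)$ or $c_g(z)$, according as $j<i$, $j=i$
or $j>i$. Setting $z(i,j):=z^i$ and using compactness, we get an array with the
same arrows and the same skew arrows as $\bar y$. Now apply
Lemma~\ref{lem:array}.

Second, there is a point from which no source of a skew arrow can be reached.
Suppose not. Choose $g_1\in W^*\setminus M$, which is possible because $W$ is
infinite. Given $g_k$, let $Q_k$ be a shortest path from $g_k$ to the source of a
skew arrow, and let $g_{k+1}$ be the target of that arrow. No skew arrow has both
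ends in $Q_k$: it would start at the last point of $Q_k$, and so would lie on a
closed walk. Choose copies
$$Q_n^-,\ \dots,\ Q_2^-,\ Q_1^-,\ Q_1^+,\ Q_2^+,\ \dots,\ Q_n^+$$
of these paths, each in the relation $\pre$ to the union of those on its right.
For each $k$ and each $z\in Q_k$, form the pair $\{z^-,z^+\}$ of its copies in
$Q_k^-$ and $Q_k^+$. These pairs are disjoint. For $z\in Q_k$ and $g\in Q_l$, we
read the following values from \eqref{eq:generic}, where $r=r_z(g)$ and
$c=c_g(z)$:
$$\begin{array}{c|cc|cc}
 & R(z^-,g^-) & R(z^-,g^+) & R(z^+,g^-) & R(z^+,g^+)\\\hline
l<k & c & c & r & r\\
l=k & R(z,g) & c & r & R(z,g)\\
l>k & r & c & r & c
\end{array}$$
In the middle line we have $r=c$. So the pairs form a pair system. It has no
arrows with $l<k$, it has the arrows of $Q_k$ for $l=k$, and it has the skew
arrows for $l>k$. Its height is at least $n$, which is impossible for $n>d$.

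Let $G$ be the set of points reachable from a point as just found. No skew arrow
starts in $G$. Given a finite $Y\subseteq G$, take copies $Y^-\pre Y^+$. The
middle line of the table shows that, apart from loops, the digraph induced on $Y$
is that of a pair system. So its height and the lengths of its geodesics are at
most $d$. It follows that a path in $G$ meets at most $d$ strongly connected
components. Hence some component $E\subseteq G$ has no arrow leaving it.
\end{proof}

Fix such a component $E$. For $z\in E$ and any $g\in W^*$ we have
\begin{equation}\label{eq:closed}
R(z,g)\neq r_z(g)\quad\Longleftrightarrow\quad g\in E\text{ and }z\to g.
\end{equation}

\begin{lemma}\label{lem:independent}
There are no $g,a\in E$ with $g\pre a$.
\end{lemma}

\begin{proof}
Suppose that there are. By (C1), choose $a'$ with $ga'\equiv ga$ and $ga'\pre a$.
There is a path from $g$ to $a$, hence also one from $g$ to $a'$, so $a'\in E$.
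Let $P$ be a path from $a$ to $a'$.

We construct copies $P_1,P_2,\dots$ of $P$, where $P_k$ leads from $a_k$ to
$a_{k+1}$, such that
$$P_k\pre P_1\cup\dots\cup P_{k-2},\qquad
a_{k+1}\pre P_1\cup\dots\cup P_{k-1}.$$
Start with $P_1:=P$. Given $P_1,\dots,P_k$, choose a copy $a_{k+2}$ of $a$ with
$a_{k+2}\pre P_1\cup\dots\cup P_k$. By (C3) we have $a_{k+1}a_{k+2}\equiv aa'$,
and by (C2) we have $a_{k+1}a_{k+2}\pre P_1\cup\dots\cup P_{k-1}$. Now (C1)
extends this pair to the required path $P_{k+1}$.

All these paths lie in $E$. By \eqref{eq:generic} and \eqref{eq:closed}, there is
no arrow from $P_j$ to $P_k$ when $k\geq j+2$. Also $a_{n+1}$ lies in none of
$P_1,\dots,P_{n-1}$. So, in the digraph induced on $P_1\cup\dots\cup P_n$, the
distance from $a_1$ to $a_{n+1}$ is finite and at least $n-1$. For $n=d+2$ this
contradicts Lemma~\ref{lem:component}.
\end{proof}

Fix $a\in E$, and let $B_k$ be the set of points reachable from $a$ in at most
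$k$ steps. By Lemma~\ref{lem:component}, $E=B_d$.

\begin{lemma}\label{lem:rows}
Each $B_k$ is definable over $M\cup\{a\}$, and its points have only finitely many
different rows.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Suppose that it holds for $k$. The finitely many rows
that occur in $B_k$ are told apart by finitely many elements of $W$. By
\eqref{eq:closed},
\begin{equation}\label{eq:ball}
B_{k+1}=B_k\cup\{g\in W^*\mid R(z,g)\neq r_z(g)\text{ for some }z\in B_k\},
\end{equation}
so $B_{k+1}$ is definable over $M\cup\{a\}$.

Suppose that $y_0,y_1,\ldots\in B_{k+1}$ have pairwise distinct rows. Let
$\mathcal U$ be a non-principal ultrafilter on $\N$, and let $r$ be the pointwise
$\mathcal U$-limit of these rows on $W$. For all $i$ but at most one, there is
$m_i\in W$ with $R(y_i,m_i)\neq r(m_i)$. Let $(y,g)$ realize the
$\mathcal U$-limit of the types $\tp(y_im_i/M\cup\{a\})$. Then $y\in B_{k+1}$,
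$r_y=r$ and $R(y,g)\neq r(g)$. So $g\in E$, by \eqref{eq:closed}. But $g\pre a$,
because all the $m_i$ lie in $M$. This contradicts Lemma~\ref{lem:independent}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Choose copies $a'$ and $a''$ of $a$ with $a'\pre a$ and $a''\pre\{a,a'\}$. Let
$\theta$ and $\theta'$ be automorphisms over $M$ that send $a$ to $a'$ and to
$a''$. By Lemma~\ref{lem:independent}, applied to $E$ and to $\theta E$, the
components $E$, $E':=\theta E$ and $\theta'E$ are distinct, hence disjoint.

Let $z\in E$. The points $z$, $\theta z$ and $\theta'z$ have the same row, and any
$g\in W^*$ lies in at most one of the three components. By \eqref{eq:closed},
$r_z(g)$ is the value taken by at least two of $R(z,g)$, $R(\theta z,g)$ and
$R(\theta'z,g)$. So $r_z$ is definable with parameters \emph{in the coloured
frame} $W^*$, without the added predicates. By \eqref{eq:ball} and induction, the
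same is true of $E$.

Colour $z\in E$ by its old colour together with $r_z$. By Lemma~\ref{lem:rows},
this colouring is finite, and its colours are definable in the coloured frame
$W^*$. By \eqref{eq:closed}, points of the same colour agree on $W^*\setminus E$.
If $Z$ is a definable colour-preserving bisimulation on $E$, then the union of
$Z$ with the identity of $W^*$ is therefore a definable colour-preserving
bisimulation on $W^*$. Since $W^*$ is reduced, so is $E$.

For $z,g\in E$ we have $R(z,g)=R(\theta z,\theta g)$ and
$$R(z,\theta g)=r_z(\theta g)=r_z(g)=R(\theta z,g).$$
Moreover, $z$ and $\theta z$ have the same colour in $W^*$ and agree outside
$E\cup E'$. So the identity, together with the pairs $(z,\theta z)$ and
$(\theta z,z)$ for $z\in E$, is a colour-preserving bisimulation on $W^*$. It
would be definable if $E$ were finite. Hence $E$ is infinite, and (i) is proved.

For $g\in E$, let $h(g)=h(\theta g)$ be the distance from $a$ to $g$. The zeros
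of $h$ are $a$ and $a'$. If $h(g)>0$, choose $z\in E$ with $z\to g$ and
$h(z)<h(g)$. Then $R(z,g)\neq r_z(g)$. By the equalities above, the points $z$
and $\theta z$ satisfy (ii), both for $g$ and for $\theta g$.
\end{proof}

\section{The Periodicity Theorem}\label{sec:main}

\begin{proposition}\label{prop:finite}
Every reduced tame coloured frame is finite.
\end{proposition}

\begin{proof}
Suppose that $W_0$ is infinite, reduced and tame. Let $d$ be given by
Proposition~\ref{prop:pairs}, and put $M_0:=W_0$. Given $W_k$ definable in $M_k$,
apply Proposition~\ref{prop:split} with this same $d$, obtaining $M^*$, $E_k$,
$E_k'$ and $h_k$. Let $W_{k+1}$ be $E_k$ with its new colouring. Let $M_{k+1}$ be
$M^*$, expanded by predicates for $E_k$, $E_k'$, the new colours and the fibres
of $h_k$.

The union of the $M_k$ is an elementary extension of each $M_k$, in the language
of $M_k$. In particular it is a tame frame. We interpret all the predicates in
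this union and put $F_k:=E_k\cup E_k'$. Then
$$F_0\supseteq F_1\supseteq\cdots,\qquad F_k\cap M_k=\emptyset.$$
By Proposition~\ref{prop:split}(i) and induction on $k$, two points of $W_k$ with
the same colour agree on everything outside $W_k$. So
Proposition~\ref{prop:split}(ii) yields the following first-order statement:
\begin{itemize}
\item[$(*)$] if $g\in F_k$ and $h_k(g)>0$, then there are $z,z'\in F_k$ with
$h_k(z),h_k(z')<h_k(g)$ that agree outside $F_k$ and satisfy
$R(z,g)\neq R(z',g)$.
\end{itemize}

Let $\Lambda_k\subseteq M_{k+1}$ consist of the two zeros of $h_k$, in a fixed
order. For $k<l$, the sets $\Lambda_k$ and $\Lambda_l$ are disjoint subsets of
$F_k\cap M_{l+1}$. Close their union under a choice of witnesses for $(*)$ inside
$M_{l+1}$. Since $h_k\leq d$, this gives a set $B(k,l)\subseteq F_k\cap M_{l+1}$
with at most $2^{d+2}$ elements. Enumerate it without repetitions, starting with
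$\Lambda_k$ and then $\Lambda_l$.

By Ramsey's theorem, we may pass to an infinite set of indices on which these
enumerations have the same length and form an array, whose sorts are the
positions. We may also assume that the value of $h_k$ at each position, and the
positions of the chosen witnesses, do not depend on $(k,l)$. Write $h$ for the
resulting function on sorts.

If $k'<l'<k$, then $B(k',l')\subseteq M_k$ is disjoint from $F_k$. So if the sort
$g$ has witnesses $z,z'$, then
$$\alpha(z,g)=\alpha(z',g),\qquad\gamma(z,g)\neq\gamma(z',g).$$
Hence every sort $g$ with $h(g)>0$ receives an arrow from a sort with a smaller
value of $h$. The sorts with $h=0$ are the first two positions. They receive
links from the third and fourth positions, where $h>0$. Following these arrows
and links backwards, we find a closed walk. Along it, arrows increase $h$ and
links decrease it, so it contains both. This contradicts Lemma~\ref{lem:array}.
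\end{proof}

\begin{theorem}[Periodicity Theorem]\label{thm:main}
For a normal modal logic $L$ with finitely many unary modalities, the following
are equivalent.
\begin{enumerate}[\rm(i)]
\item $L$ is locally tabular.
\item Every endomorphism of every finitely generated free $L$-algebra is
ultimately periodic.
\item $L$ has the Ruitenburg property {\rm(R)}.
\item $L$ satisfies {\rm(I)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). If $\sigma$ is inflationary,
each sequence $\sigma^n(x_i)$ is increasing, so (ii) also implies (iv). Each of
(iii) and (iv) implies (i), by Corollary~\ref{cor:start} and
Proposition~\ref{prop:finite}.
\end{proof}

\begin{corollary}\label{cor:burnside}
Let $\mathbf V$ be a variety of Boolean algebras with finitely many normal unary
operators and finitely many constants. Then $\mathbf V$ is locally finite if and
only if, in every algebra of $\mathbf V$, all orbits of all unary polynomials are
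finite.
\end{corollary}

\begin{proof}
An orbit lies in a finitely generated subalgebra, which gives one direction. For
the other, consider the orbit of $x$ under $A(-,\uy)$ in the free algebra on
$x,\uy$. Its finiteness shows that the logic of the constant-free reducts of
$\mathbf V$ satisfies (R). So these reducts are locally finite. The constants
only add finitely many generators.
\end{proof}

The Corollary covers, for instance, all varieties of tense algebras and of
cylindric algebras of finite dimension. Theorem~\ref{thm:main} also shows that a
modal logic with (R) has the finite model property, as do all its extensions. For
intermediate logics, (R) does not even guarantee Kripke completeness \cite{Lit}.

\section{A Periodic Variety of Heyting Algebras}\label{sec:heyting}

We now show that the implication from (ii) to (i) in Theorem~\ref{thm:main} fails
for intermediate logics. The example is a poset made of rapidly growing layers.
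Its Heyting algebra of downsets has an infinite finitely generated subalgebra,
but no single substitution can carry information through more than boundedly many
layers. For other varieties of Heyting algebras that narrowly miss local
finiteness, see \cite{HQ}. Infinite finitely generated structures that no
iterative program can traverse are known from the theory of program schemes
\cite{Urz}.

Put $s_k:=2^{2^{(k+4)!}}$. Let $Y_0$ be a set with $s_1^2$ elements, and let
$Y_{k+1}$ be the set of $s_k$-element subsets of $Y_k$. By induction,
\begin{equation}\label{eq:size}
|Y_k|\geq s_{k+1}^2,
\end{equation}
since $|Y_k|\geq2s_k$ gives $|Y_{k+1}|\geq2^{s_k}\geq s_{k+2}^2$. Let $P$ be the
disjoint union of the layers $Y_k$, and put $P_k:=Y_0\cup\dots\cup Y_k$. Order
$P$ by declaring that the points of $Y_0$ are minimal, and that the points
strictly below $z\in Y_{k+1}$ are those of $P_k\setminus z$. Thus $z$ is the set
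of points of the lower layers that it fails to dominate. Let $\cD(P)$ be the
Heyting algebra of downsets of $P$. Its implication is
$U\to V=\{z\mid{\downarrow}z\cap U\subseteq V\}$.

\begin{lemma}\label{lem:infinite}
The subalgebra of $\cD(P)$ generated by the singletons of $Y_0$ is infinite.
\end{lemma}

\begin{proof}
For $z\in Y_{k+1}$ we have ${\downarrow}z=P_k\to(P_k\setminus z)$. Both $P_k$ and
$P_k\setminus z$ are finite unions of principal downsets of points of $P_k$. By
induction, the subalgebra contains every principal downset.
\end{proof}

Fix a substitution $\sigma$ in $x_1,\dots,x_m$. Let $\Phi$ be the finite set that
consists of these variables and of the subformulae of the $\sigma(x_i)$. Given a
valuation $v_0$ in $\cD(P)$, let $v_{t+1}(x_i)$ be the value of $\sigma(x_i)$
under $v_t$. The \emph{state} of a point at time $t$ is the set of variables that
it forces under $v_t$. Let $T_k$ be the number of distinct restrictions of the
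$v_t$ to $P_k$, and let $T_{-1}:=1$. Put $C:=2^m+(2^m)!$.

The following estimate is a coarse form of the induction on height in
\cite[Section~9]{GS}.

\begin{lemma}\label{lem:growth}
For all $k\geq-1$ we have $T_{k+1}\leq C\,T_k$.
\end{lemma}

\begin{proof}
The restriction of $v_t$ to $P_k$ determines that of $v_{t+1}$. So the sequence
of these restrictions has an index $i$ and a period $p$ with $i+p=T_k$. The next
state of a point of $Y_{k+1}$ is determined by its present state and by the
present valuation on $P_k$. Its states at the times $i,i+p,i+2p,\dots$ are
therefore obtained by iterating a function on a set of at most $2^m$ elements.
Hence the sequence of restrictions to $P_{k+1}$ has index at most $i+2^mp$, and
its period divides $(2^m)!\,p$.
\end{proof}

The \emph{history} of a point is the set of pairs $(t,B)$, with $B\in\Phi$, such
that the point forces $B$ under $v_t$. Let $H(z)$ be the set of histories of the
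points strictly below $z$. An induction on $t$, and for each $t$ on $B$, shows:
\begin{itemize}
\item[$(\dagger)$] two points $z,z'$ with the same initial state have the same
history, provided that $H(z')$ is either $H(z)$, or $H(z)$ together with the
history of $z$.
\end{itemize}
Divide each layer $Y_k$ into \emph{classes} of points with the same history, and
let $c_k$ be the number of classes. A history in $Y_k$ is determined by its part
with $t<T_k$. So Lemma~\ref{lem:growth} gives $c_k\leq2^{|\Phi|C^{k+1}}$. There
is therefore a number $k_0$, depending only on $\sigma$, such that
$$2^{c_k}<s_k\qquad\text{for all }k\geq k_0.$$

\begin{lemma}\label{lem:barrier}
If $k\geq k_0$ and all points of $Y_{k+1}\cup\dots\cup Y_{k+4}$ have the same
initial state, then $T_{k+4}=T_{k+3}$.
\end{lemma}

\begin{proof}
Call a class of $Y_j$ \emph{large} if it has more than $s_j$ elements. A point of
$Y_{j+1}$, viewed as a subset of $Y_j$, contains no large class.

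Let $j\in\{k,k+1\}$, and suppose that $z\in Y_{j+1}$ is not a union of classes of
$Y_j$. We claim that the class of $z$ is large. Let $O$ be the union of the
classes contained in $z$, so that $|O|<s_j$. By \eqref{eq:size} and $c_j<s_j$,
some class $Z$ of $Y_j$ has more than $s_{j+1}$ elements. It is disjoint from
$O$. Complete $O$ to a set of $s_j$ elements by points of $Z$; this can be done
in at least $|Z|$ ways. Each resulting $z'$ contains the same classes as $z$, so
$H(z')=H(z)$. The claim follows from $(\dagger)$.

By the claim for $j=k$, at most $2^{c_k}<s_{k+1}$ points of $Y_{k+1}$ lie outside
the large classes. So no point of $Y_{k+2}$ is a union of classes. By the claim
for $j=k+1$, all classes of $Y_{k+2}$ are large. Hence, for every $z\in Y_{k+3}$,
the set $H(z)$ consists of all the histories that occur in $P_{k+2}$. By
$(\dagger)$, all points of $Y_{k+3}$ have the same history. By $(\dagger)$ again,
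this is also the history of every point of $Y_{k+4}$.
\end{proof}

\begin{theorem}\label{thm:heyting}
The variety of Heyting algebras generated by $\cD(P)$ is not locally finite, and
every endomorphism of each of its finitely generated free algebras is ultimately
periodic.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:infinite}. For the second, let
$\sigma$ and $v_0$ be as above. Let $U\neq P$ be a downset, and let $j$ be least
with $Y_j\not\subseteq U$. Then $U$ misses every layer from $Y_{j+2}$ on. So
$Y_{k+1}\cup\dots\cup Y_{k+4}$ is contained in $U$ or disjoint from it, unless
$j-4\leq k\leq j$. The hypothesis of Lemma~\ref{lem:barrier} therefore fails for
at most $k_0+5m$ values of $k\geq0$. By Lemmas~\ref{lem:growth}
and~\ref{lem:barrier},
$$T_k\leq N:=C^{\,k_0+5m+4}\qquad\text{for all }k.$$
So the sequence $v_0,v_1,\dots$ takes at most $N$ values, and $v_{N+N!}=v_N$. The
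number $N$ does not depend on $v_0$. Hence the identities
$\sigma^{N+N!}(x_i)=\sigma^N(x_i)$ hold in $\cD(P)$, and so in the variety that
it generates.
\end{proof}

\section{Conclusions and Open Problems}

Ruitenburg's Theorem has no analogue among the normal modal logics beyond the
locally tabular ones. For these logics the three conditions of local tabularity,
periodicity of all substitutions, and periodicity of the substitutions that move
one variable, coincide. For intermediate logics they are all different.
Theorem~\ref{thm:heyting} separates the first from the second, and the results of
\cite{Rui} and \cite{GS} separate the second from the third.

Our proof uses compactness and gives no numerical information. It would be
interesting to bound the size of $\cF_L(x_1,\dots,x_n)$ explicitly in terms of
the indexes and periods of the formulae built in Sections~\ref{sec:arrays}
and~\ref{sec:pairs}.

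On the intuitionistic side, we do not know a structural description of the logics
in which every substitution is ultimately periodic. Nor do we know whether a
finitely axiomatizable one can fail to be locally tabular. Finally, Boolean
negation is used in an essential way to move tokens. Our method therefore says
nothing about intuitionistic modal logics, where the Ruitenburg property is
discussed in \cite{Lit} and a classification remains to be found.

\end{document}
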